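\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ql}{q_{\text{lin}}}

\title{Generalized Ramsey numbers of large cliques at the linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that gives every $p$-clique at least $q$ colors. At the linear threshold $\ql=\binom p2-p+3$, Bennett, Cushman and Dudek showed that $f(n,p,\ql)/n$ is asymptotically between $\frac{3p-7}{4p-10}$ and $1$. We determine the distance of this ratio from $1$ up to a factor exponential in $p$. For large $p$, and $n$ large in terms of $p$, the distance is $e^{-\Theta(p)}$ if $p\not\equiv1\pmod{12}$, and it is $p^{-p/2}e^{\pm O(p)}$ if $p\equiv1\pmod{12}$. The lower bounds on $f$ come from a branching argument for sets with many color repetitions. The upper bounds come from packing finite colorings with the conflict-free covering theorem of Joos, Mubayi and Smith.
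\end{abstract}

\section{Introduction}

The following Ramsey-type function goes back to Erd\H{o}s and Shelah \cite{E75}.

\begin{definition}
An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors. We write $f(n,p,q)$ for the least number of colors in a $(p,q)$-coloring of $K_n$.
\end{definition}

Erd\H{o}s and Gy\'arf\'as \cite{EG97} proved that, for fixed $p$, the first value of $q$ at which $f(n,p,q)$ is linear in $n$ is
\[
\ql=\ql(p):=\binom p2-p+3.
\]
They also located the first value at which it is quadratic. Bennett, Cushman and Dudek \cite{BCD} estimated the leading coefficient at both thresholds. At the quadratic threshold they reduced the case of even $p$ to a problem of Brown, Erd\H{o}s and S\'os \cite{BES} for $4$-uniform hypergraphs, which Chao, Huang and Liu \cite{CHL} have since solved. At the linear threshold they proved
\begin{equation}\label{eqn:old}
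\frac{3p-7}{4p-10}\,n+o(n)\le f(n,p,\ql)\le n+o(n).
\end{equation}
Our main result improves both sides of \eqref{eqn:old}. It shows that the coefficient approaches $1$ from below, at a speed that depends on $p$ modulo $12$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every sufficiently large $p$ and all $n\ge n_0(p)$. If $p\not\equiv1\pmod{12}$, then
\[
(1-e^{-cp})\,n\le f(n,p,\ql)\le(1-e^{-Cp})\,n.
\]
If $p\equiv1\pmod{12}$, then
\[
(1-e^{Cp}p^{-p/2})\,n\le f(n,p,\ql)\le(1-e^{-Cp}p^{-p/2})\,n.
\]
\end{theorem}

Theorem \ref{thm:main} follows from Stirling's formula and the next two results. In their statements $p$ is fixed and $n\to\infty$.

\begin{theorem}\label{thm:lower}
For $p\ge16$ we have
\begin{equation}\label{eqn:low1}
f(n,p,\ql)\ge\left(1-2p^53^{-p/32}\right)n-O(1).
\end{equation}
If $p\equiv1\pmod{12}$ and $p\ge133$, then
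\begin{equation}\label{eqn:low2}
f(n,p,\ql)\ge\left(1-\frac{36}{(\lfloor(p-7)/4\rfloor!)^2}\right)n-O(1).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for $p\ge8$ we have
\begin{align}
f(n,p,\ql)&\le(1-e^{-Cp}p^{-p/2})\,n+o(n)&&\text{if $p$ is odd,}\label{eqn:up1}\\
f(n,p,\ql)&\le(1-e^{-Cp})\,n+o(n)&&\text{if $p\not\equiv1\pmod{12}$.}\label{eqn:up2}
\end{align}
\end{theorem}

\subsection{Comparison to previous bounds}

It is known that $f(n,4,5)=\frac56n+o(n)$ \cite{EG97,BCDP} and $f(n,5,8)=\frac67n+o(n)$ \cite{GHPSZ,BCD24}. For large $p$ we know of no earlier improvement to the upper bound in \eqref{eqn:old}.

For the lower bound, let $\pi(k)n^2+o(n^2)$ be the maximum size of an $n$-vertex triple system with no $k$ triples on at most $k+2$ vertices. The constant $\pi(k)$ exists by work of Delcourt and Postle \cite{DP}, and it is shown in \cite{BCD} that $f(n,p,\ql)\ge(1-\pi(p-2))n+o(n)$. Chao, Huang and Liu \cite{CHL} proved that $\pi(k)=1/5$ for odd $k\ge3$ and that $\pi(k)>1/6$ for even $k\ge4$. Camelo, Wang and Zhao \cite{CWZ} then determined $\pi(k)$ for all even $k\ge8$. So for $p\ge5$ this approach always gives a coefficient below $5/6$.

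Several of our tools come from work on $\pi(k)$. The modulus $12$ already appears in \cite{CWZ}, where $\pi(k)-\frac16=\exp(-\frac k4\log k+O(k))$ for $12\mid k$, while $\pi(k)$ stays away from $\frac16$ for other $k\ge3$. Our Lemma \ref{lem:lift} is a variant of \cite[Lemma 3.2]{CWZ}, which adapts a random construction from \cite{CHL}. The caps in Section \ref{sec:odd} are an analogue of the diamond extensions of \cite{CHL,CWZ}, and those papers also use forest arguments like Claim \ref{clm:forest}. Our two cores are colored versions of configurations in \cite{PS,CWZ}. The idea that pairs spanned only by large configurations cost nothing is from \cite{GJKKLP,GKLPS}. The main difference in our setting is that every pair of vertices must receive a color, and that color creates further constraints. This is the source of the exponential regime, which has no counterpart for $\pi(k)$.

\subsection{Structure of the note}

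Section \ref{sec:tight} describes how sets with many color repetitions fit together. We prove Theorem \ref{thm:lower} in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}.

\section{Tight sets}\label{sec:tight}

Consider an edge-coloring of a complete graph. For a vertex set $S$, let $\chi(S)$ be the set of colors inside $S$. Let $r(S)$, the number of \emph{repeats}, be the number of colored edges inside $S$ minus $|\chi(S)|$, and put $d(S)=|S|-r(S)$. The coloring is a $(p,\ql)$-coloring exactly when $d(S)\ge3$ for every $p$-set $S$. Counting edges and colors gives
\begin{equation}\label{eqn:sub}
d(S\cup S')\le d(S)+d(S')-d(S\cap S')-\bigl|(\chi(S)\cap\chi(S'))\sm\chi(S\cap S')\bigr|.
\end{equation}
Equality holds exactly when the \emph{cross edges}, those between $S\sm S'$ and $S'\sm S$, have distinct colors outside $\chi(S)\cup\chi(S')$.

\begin{definition}
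A set $S$ with $2\le|S|\le p$ is \emph{dense} if $d(S)\le1$. It is \emph{tight} if $d(S)=2$ and it has no dense subset. Its \emph{weight} is $w(S)=|S|-1$.

A \emph{slot} is a pair $(v,b)$ of a vertex and a color. It is \emph{covered} by each edge of color $b$ at $v$, and it is \emph{empty} if there is no such edge. A set $S$ \emph{spans} $(v,b)$ if $v\in S$ and $b\in\chi(S)$. An \emph{atom over} a slot is a minimal tight set spanning it.
\end{definition}

For example, an edge is an atom over each of the two slots it covers.

\begin{lemma}\label{lem:glue}
Let $W$ be tight and let $A\not\subseteq W$ be an atom over a slot $\sigma=(v,b)$ spanned by $W$. Suppose that $W\cup A$ has at most $p$ vertices and is not dense.
\begin{enumerate}[label=(\roman*)]
\item We have $W\cap A=\{v\}$ and $\chi(W)\cap\chi(A)=\{b\}$, and the cross edges have distinct new colors. The set $W\cup A$ is tight and has weight $w(W)+w(A)$.
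\item A tight subset of $W\cup A$ lies in $W$, or lies in $A$, or is a cross edge, or meets both $W$ and $A$ in tight sets spanning $\sigma$.
\item If $X\in\{W,A\}$ spans a slot $\sigma'\ne\sigma$, then every atom over $\sigma'$ inside $W\cup A$ lies in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eqn:sub} to $W$ and $A$. The left side is at least $2$. If $|W\cap A|\ge2$, then $W\cap A$ must be tight and contain the color $b$, contrary to the minimality of $A$. So $W\cap A=\{v\}$, the only common color is $b$, and equality holds in \eqref{eqn:sub}. It follows that any $S\subseteq W\cup A$ meeting both $W\sm\{v\}$ and $A\sm\{v\}$ satisfies
\begin{equation}\label{eqn:split}
d(S)=d(S\cap W)+d(S\cap A)-\mathbf 1[v\in S]-\mathbf 1[b\in\chi(S\cap W)\cap\chi(S\cap A)].
\end{equation}
This is at least $2$, with equality only in the last two cases of (ii). This proves (i) and (ii).

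For (iii), let $A'\not\subseteq X$ be such an atom. By (i) applied to $X$ and $A'$ we have $|A'\cap X|=1$. By (ii), $A'$ is a cross edge or lies in the other of $W,A$. Neither a cross edge nor that other set spans $\sigma'$, a contradiction.
\end{proof}

Applying (i) and (iii) repeatedly gives the following.

\begin{observation}\label{obs:add}
Let $W$ be a tight set contained in no dense set. Let $A_1,\dots,A_t\not\subseteq W$ be atoms over distinct slots spanned by $W$. If $w(W)+\sum w(A_i)\le p-1$, then $W\cup A_1\cup\dots\cup A_t$ is tight and has exactly this weight.
\end{observation}

Let $A\ne A'$ be atoms over the same slot $\sigma$, with $w(A)+w(A')\le p-1$ and $A\cup A'$ not dense. We call $U=A\cup A'$ their \emph{join}. An \emph{offspring} of $U$ is a slot spanned by $U$ but not by $A$, by $A'$ or by a cross edge.

\begin{observation}\label{obs:join}
Let $U$ be the join of $A$ and $A'$ over $\sigma$.
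\begin{enumerate}[label=(\roman*)]
\item Every proper tight subset of $U$ lies in $A$, lies in $A'$, or is a cross edge. In particular $U$ is an atom over each of its offspring.
\item If $U$ is the union of two proper tight subsets spanning a common slot, then these subsets are $A,A'$ and the slot is $\sigma$. In particular different pairs of atoms have different joins.
\item If $U$ has weight $w$, then it has at least $\kappa(w):=(w-1)(3w-4)/2$ offspring, and exactly one if $w=2$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) follows from Lemma \ref{lem:glue}(ii) and minimality. In (ii) neither subset is a cross edge, since the color of a cross edge occurs only once. So one subset lies in $A$ and the other in $A'$, and (ii) follows. For (iii), a tight set of weight $a$ has $\binom a2+1$ colors. If $A,A'$ have weights $a,a'$, then the number of offspring is
\[
a'\binom a2+a\binom{a'}2+aa'(w-1)=\frac{aa'(3w-4)}2,
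\]
and $aa'\ge w-1$.
\end{proof}

We will use the values $\kappa(3)=5$, $\kappa(4)=12$ and $\kappa(6)=35$.

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. Fix a $(p,\ql)$-coloring of $K_n$ with $N\le n$ colors, where $n$ is large. It has no tight set of weight $p-1$.

\subsection{Cores}

We first show that few edges lie in dense sets.

\begin{claim}\label{clm:clean}
After deleting fewer than $p/2$ vertices, every vertex is in fewer than $p/2$ edges that are contained in dense sets.
\end{claim}

\begin{proof}
Suppose that $S$ is dense and $s=|S|\ge p/2$. Among the $s(n-s)$ edges leaving $S$, at least $s\ge p-s$ have the same color. Extend $S$ to a $p$-set containing $p-s$ of them. This set has at least $(s-1)+(p-s-1)=p-2$ repeats, a contradiction. So every dense set has fewer than $p/2$ vertices.

Delete a maximal, possibly empty, set $S_0$ with $|S_0|\le p$ and $d(S_0)\le0$. By \eqref{eqn:sub} and maximality, every remaining nonempty set of at most $p$ vertices has $d\ge1$. By \eqref{eqn:sub} again, the union of two intersecting dense sets is now dense. So the maximal dense sets are disjoint.
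\end{proof}

We work with the remaining $n'$ vertices, so there are $n'N\le n^2$ slots. An edge is \emph{ordinary} if it is contained in no dense set. Every join considered in this section contains an ordinary edge, so the unions to which we apply Lemma \ref{lem:glue} are never dense.

The \emph{light atoms} are the ordinary edges and the joins of two ordinary edges. Such a join is a triangle, and we regard it as an atom over its unique offspring. A slot is \emph{bare} if there is no light atom over it. A \emph{core} is a join of two light atoms that are not both edges, so it has weight $3$ or $4$. Let $\Lambda$ be the number of bare slots and $\Gamma$ the number of cores.

Suppose there are $a_\sigma$ ordinary edges and $a'_\sigma$ triangles over the slot $\sigma$. Then $\sum a'_\sigma=\sum\binom{a_\sigma}2$. Since $\binom x2\ge x-1+\mathbf 1[x=0]$, we get
\[
\Gamma=\sum_\sigma\binom{a_\sigma+a'_\sigma}2-\sum_\sigma a'_\sigma\ge\Lambda+\sum_\sigma(a_\sigma-1)\ge\Lambda+n'\left(n'-1-\frac p2-N\right).
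\]
We may assume that $N<n'-1-p/2$. Thus $\Gamma>\Lambda$, and
\begin{equation}\label{eqn:cores}
\Gamma\le\gamma n^2\quad\text{implies}\quad N\ge(1-\gamma)n-O(1).
\end{equation}
It remains to bound the number of cores.

\subsection{Proof of \eqref{eqn:low1}}

An \emph{incidence} is a pair $(U,\sigma)$, where $U$ is a join of weight at least $3$ and $\sigma$ is an offspring of $U$. It is \emph{lonely} if no other atom over $\sigma$ has weight at most $w(U)$. Only bare slots are in lonely incidences, and each is in at most one. Call $U$ \emph{rich} if at most half of its incidences are lonely. The joins that are not rich have at most $2\Lambda\le2\Gamma$ incidences in total.

Define a join to be \emph{good} if it is rich and is either a core or the join of a good join $U'$ with an atom of weight at most $w(U')$. Let $I_j$ be the number of incidences of good joins of weight at most $j$.

\begin{claim}\label{clm:growth}
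There is $j\le p/4$ with $I_j\ge3^{p/32}\Gamma$.
\end{claim}

\begin{proof}
We have $I_4\ge5\Gamma-2\Gamma=3\Gamma$. Suppose that $4\le j\le p/8$ and $I_j\ge x\Gamma$, where $x=3^{j/4}\ge3$.

If at least half of these incidences are at slots that are not bare, join each of them with a light atom. This gives at least $x\Gamma/2$ joins, each of weight at least $4$. Discarding those that are not rich,
\[
I_{j+2}\ge12\cdot\frac{x\Gamma}2-2\Gamma\ge3^{(j+2)/4}\Gamma.
\]
Otherwise at least $x\Gamma/2$ of the incidences are at the $\Lambda\le\Gamma$ bare slots. By convexity, at least $\frac12(\frac{x^2}4-\frac x2)\Gamma\ge x^2\Gamma/24$ pairs of them share a slot. Their joins have weight at least $6$, so
\[
I_{2j}\ge\frac{35}{24}x^2\Gamma-2\Gamma\ge3^{2j/4}\Gamma.
\]
Repeating this, we reach $j\in(p/8,p/4]$ with $I_j\ge3^{j/4}\Gamma$.
\end{proof}

The next claim says that the size of a good join can be adjusted in small steps.

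\begin{claim}\label{clm:flex}
Let $U$ be a good join of weight $w\le p/4$, and let $0\le x<w$ be an integer. Then $U$ lies in a tight set of weight $w+y$ for some $y$ with $x-3\le y\le x$.
\end{claim}

\begin{proof}
There is a chain $U=U_0\supset U_1\supset\dots\supset U_k$ of good joins in which $U_k$ is a core and $U_{i-1}$ is the join of $U_i$ with an atom of no greater weight. Write $w_i=w(U_i)$, so that $w_{i-1}\le2w_i$.

Apart from the slot used to form $U_{i-1}$, the join $U_i$ has at least $\lceil\kappa(w_i)/2\rceil-1\ge2w_i-4$ offspring whose incidences are not lonely. Over each of them choose an atom other than $U_i$ of weight at most $w_i$. This atom does not lie in $U_i$. Its slot is not used by any later join in the chain, so by Lemma \ref{lem:glue}(iii) it does not lie in $U$. The chosen slots are distinct for different $i$.

List the chosen atoms for $i=k,k-1,\dots,0$. The weight of each is at most $4$ plus the total weight of its predecessors, since $w_k\le4$ and $w_{i-1}\le4+(2w_i-4)$. By induction along the list, every integer between $0$ and the total weight exceeds some subset sum by $0,1,2$ or $3$. The total weight is at least $2w-4\ge x$. Now apply Observation \ref{obs:add}.
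\end{proof}

Suppose that $\Gamma>2p^53^{-p/32}n^2$. A join has at most $p^3$ offspring. So by Claim \ref{clm:growth}, more than $2pn^2$ good joins have the same weight $w\le p/4$. Assign to each of them one offspring and one cross edge. There are at most $n^2$ slots and at most $n^2$ edges. Hence some $U$ has both its slot $\sigma$ and its edge $e$ assigned to more than $p$ of these joins.

The joins assigned $\sigma$ pairwise share only the vertex of $\sigma$, by Lemma \ref{lem:glue}(i). Two joins assigned $e$ intersect in a tight set by \eqref{eqn:sub}, and this set is $e$ by Observation \ref{obs:join}(i). So let $X\supseteq U$ be any set with $|X|<p$ and $d(X)\le2$. We can add to $X$ a join of the first kind that brings exactly $w$ new vertices, or one of the second kind that brings exactly $w-1$. By \eqref{eqn:sub}, either step keeps $d\le2$.

Write $p+2=(t+1)w+x$ with $0\le x<w$, so that $t\ge3$. Start with the set of weight $w+y$ given by Claim \ref{clm:flex}, and put $i=3-(x-y)\in\{0,1,2,3\}$. Add $t-i$ joins of the first kind and $i$ of the second. The resulting set has $d\le2$ and weight $w+y+tw-i=p-1$, a contradiction. Now \eqref{eqn:low1} follows from \eqref{eqn:cores}. \qed

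\subsection{Proof of \eqref{eqn:low2}}

Now let $p\equiv1\pmod{12}$ and $p\ge133$. We show that joins of equal weight can rarely share offspring. A \emph{spare} of a join $U$ is a slot that is spanned by $U$, is not an offspring of $U$, and has a light atom not contained in $U$.

\begin{claim}\label{clm:forest}
Let $\mc U$ be a family of joins of weight $w$, where $3\le w\le(p-1)/2$, and put $t=2\lfloor(p-1)/(2w)\rfloor$. Suppose that $w$ divides $p-1$, or that every member of $\mc U$ has at least $2w/t$ spares. Then the bipartite graph connecting the members of $\mc U$ to their offspring is a forest.
\end{claim}

\begin{proof}
Otherwise, walk repeatedly around a cycle to get $U_1,\sigma_1,U_2,\sigma_2,\dots$ with $U_{i+1}\ne U_i$ and $\sigma_{i+1}\ne\sigma_i$. Let $W_i=U_1\cup\dots\cup U_i$. We claim that $W_i$ is tight of weight $iw$ as long as $iw\le p-1$. Indeed, by Lemma \ref{lem:glue}(iii) the only atom over $\sigma_i$ inside $W_i$ is $U_i$. So $U_{i+1}\not\subseteq W_i$, and Lemma \ref{lem:glue}(i) gives the next step. If $w$ divides $p-1$, this is already a contradiction.

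In the other case, $p-1-tw$ is even and less than $2w$. The only slot spanned by both $U_i$ and $W_{i-1}$ is $\sigma_{i-1}$. So the spares of $U_1,\dots,U_t$ are distinct from each other and from $\sigma_1,\dots,\sigma_{t-1}$. By Lemma \ref{lem:glue}(iii), their light atoms do not lie in $W_t$. We have at least $2w$ such atoms, each of weight $1$ or $2$, so some of them have total weight exactly $p-1-tw$. Observation \ref{obs:add} gives a tight set of weight $p-1$, a contradiction.
\end{proof}

Suppose that Claim \ref{clm:forest} applies to $\mc U$, and that $|\mc U|=x\Gamma$. At most $|\mc U|+\Lambda$ edges of the forest end at bare slots. Fix $\ell\ge1$ and discard the members of $\mc U$ with at most $\ell$ offspring that are not bare. At least $(\kappa(w)-1-\ell)|\mc U|-\Gamma$ incidences at slots that are not bare remain. Join each of them with a light atom. By Lemma \ref{lem:glue}(iii), each new join has at least $\ell$ spares, namely the other offspring of the old join that are not bare. The new joins have weight $w+1$ or $w+2$. Keeping the more common weight, we obtain a family of $x'\Gamma$ joins, where
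\begin{equation}\label{eqn:step}
x'\ge\tfrac12\bigl((\kappa(w)-1-\ell)x-1\bigr).
\end{equation}

At least $3/4$ of the cores have weight $3$, or at least $1/4$ have weight $4$. Since both $3$ and $4$ divide $p-1$, we may start with that family. One step with $\ell=1$ gives $x\ge5/8$ and $4\le w\le6$. For $w\le8$ we have $t\ge16$, so one spare suffices in Claim \ref{clm:forest}. A second step with $\ell=1$ gives $x\ge1$ and $5\le w\le8$.

From now on take $\ell=w+2$. Then every new join has at least as many spares as its weight, so Claim \ref{clm:forest} keeps applying. For $x\ge1$ and $w\ge5$, \eqref{eqn:step} gives
\[
x'\ge\tfrac14(3w^2-9w-4)\,x\ge(w/2)^2x.
\]
Continue as long as $w+2\le(p-1)/2$. For every integer $j$ with $4\le j\le(p-7)/4$, some step is made from weight $2j$ or $2j+1$. So the last family has at least $(\lfloor(p-7)/4\rfloor!/6)^2\,\Gamma$ members. Its bipartite graph is a forest in which each member has degree at least $2$, so it has at most $n^2$ members. Now \eqref{eqn:low2} follows from \eqref{eqn:cores}. \qed

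\section{Upper bounds}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. We also use partial colorings, for which $\chi$, $r$, $d$, dense sets and tight sets are defined as before. The \emph{points} of a coloring are its vertices and its colors, and $S$ \emph{spans} every pair of points in $S\cup\chi(S)$. So a pair is an edge, a slot or a pair of colors. A pair is \emph{free} if no single colored edge spans it. Giving an uncolored edge a new color does not change any value $d(S)$.

\subsection{Gluing copies of a coloring}

The next lemma makes many copies of a coloring share prescribed pairs.

\begin{lemma}\label{lem:lift}
Let $G$ be a partial coloring with no dense set and with point set $X$, where $|X|\ge3$. Let $J$ be a set of free pairs and let $M>0$. There is a partial coloring $\widetilde G$, the union of $k\ge1$ copies of $G$, with the following properties.
\begin{enumerate}[label=(\alph*)]
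\item Two copies share at most one point, or exactly one pair, which belongs to $J$ in both.
\item $\widetilde G$ has no dense set. Let $S$ be tight with $|S|\ge3$. Consider the copies with a colored edge in $S$, and call their intersections with $S$ the \emph{pieces} of $S$. The pieces are tight and cover $S$. These copies form a tree: in some order, each meets the union of the earlier ones in exactly one pair, which belongs to $J$ in it and in an earlier copy. A pair shared by two of these copies is spanned by both pieces.
\item The copies of $J$ contain at most $8k/M$ distinct pairs.
\item Suppose that $J$ consists of slots, and that a number $x_T\ge0$ is given for each way $T$ of gluing $t(T)\le p^2$ numbered copies into a tree along slots of $J$. If $T$ occurs $n_T$ times in $\widetilde G$, then $\sum x_Tn_T\le4k\sum x_TM^{t(T)-1}$.
\end{enumerate}
\end{lemma}

We call $\widetilde G$ a \emph{lift of $G$ along $J$}.

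\begin{proof}
Take $n_0$ vertices and $n_0$ colors, with $n_0\to\infty$. Let $\rho=n_0^{-\xi}$, where $\xi=1/(p^2|J|+2)$. Put each pair of points in a set $R$ independently with probability $\rho$. Consider the injections of $X$ that send vertices to vertices, colors to colors and $J$ into $R$. Select each independently with probability $\theta$, where $n_0^{|X|}\rho^{|J|}\theta=\nu:=M\rho n_0^2$. Note that $\theta=o(1)$. The expected number of selected copies is $(1-o(1))\nu$.

For $2\le t\le p^2$, the expected number of $t$-tuples of selected copies that cover $u$ points, and whose copies of $J$ contain $j$ distinct pairs, is
\[
O(n_0^u\rho^j\theta^t)=O\bigl(n_0^{u-t(|X|-2)}\rho^{j-t(|J|-1)}\bigr).
\]
This is $o(\nu)$ if $u<2+t(|X|-2)$, and also if $u=2+t(|X|-2)$ and $j>1+t(|J|-1)$. Delete one copy from every tuple of these two kinds, and let $k$ be the number of copies left. Then $\mathbb Ek=(1-o(1))\nu$ and $\mathbb E|R|\le2\nu/M$. An occurrence of $T$ among the remaining copies has no overlaps other than those prescribed, so $\mathbb En_T\le\nu M^{t(T)-1}$. Hence
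\[
k-\frac{M|R|}8-\frac{\sum x_Tn_T}{4\sum x_TM^{t(T)-1}}
\]
has positive expectation, where the last term is omitted if its denominator is zero. An outcome in which this quantity is positive satisfies (c) and (d).

Any $t\le p^2$ remaining copies cover at least $2+t(|X|-2)$ points. Suppose equality holds. Call two of the copies adjacent if they share a pair belonging to $J$ in both. In a connected ordering of a component, each later copy meets the earlier ones in exactly one pair, by the lower bound on the number of points. So $j$ equals $t(|J|-1)$ plus the number of components. By the deletion there is only one component, and the copies form a tree. The case $t=2$ gives (a). Since the pairs in $J$ are free, the union of the copies is a partial coloring.

Finally let $3\le|S|\le p$ and $d(S)\le2$. Let $S_1,\dots,S_t$ be the pieces of $S$, and let $S_i$ contain $e_i$ colored edges. Put $X_S=S\cup\chi(S)$ and $X_i=S_i\cup\chi(S_i)$. Then $|X_S|\le2+\sum e_i$ and $|X_i|\ge2+e_i$. The number of points covered by the $t$ copies is at most
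\[
|X_S|+\sum_i(|X|-|X_i|)\le2+t(|X|-2).
\]
So equality holds throughout. Thus $d(S)=2$, the pieces are tight and cover $S$, and the copies form a tree. Also, a point of the $i$th copy outside $X_i$ lies in none of the other $t-1$ copies. This proves (b).
\end{proof}

\subsection{From a finite coloring to $K_n$}

Put $h=\lfloor p/2\rfloor\ge4$.

\begin{definition}
A \emph{gadget} is an edge-coloring $G$ of a complete graph with no dense set and no tight set of $p$ vertices. A pair of points is \emph{essential} if it is spanned by a tight set of weight between $2$ and $h$. Let $\|G\|$ be the number of essential pairs. The \emph{gain} $\Delta(G)$ is twice the number of essential edges minus the number of essential slots.
\end{definition}

\begin{lemma}\label{lem:pack}
If $G$ is a gadget with $\Delta(G)>0$, then
\[
f(n,p,\ql)\le\left(1-\frac{\Delta(G)}{40\|G\|}\right)n+o(n).
\]
\end{lemma}

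We use the following special case of the main theorem of \cite{JMS}.

\begin{theorem}[Joos, Mubayi and Smith \cite{JMS}]\label{thm:jms}
Fix integers $a,b\ge1$ and $\ell\ge2$. The following holds for every sufficiently small $\eps>0$ and all sufficiently large $D$. Let $P,Q,R$ be disjoint sets with $D^\eps\le|P|\le|P\cup Q|\le\exp(D^{\eps^3})$. Let $\mc H_1$ be a hypergraph whose edges have $a$ vertices in $P$ and $b$ in $Q$. Let $\mc H_2$ be a hypergraph whose edges have one vertex in $P$ and two in $R$, and let $\delta>0$ be its minimum degree on $P$. Let $\mc C$ be a family of subsets of $\mc H_1$, and let $\mc D$ be a family of subsets of $\mc H_1\cup\mc H_2$ each having at least two edges in $\mc H_2$. Suppose all these subsets have size between $2$ and $\ell$, and assume the following.
\begin{enumerate}
\item[(H)] In $\mc H_1$, degrees are $D$ on $P$ and at most $D$ on $Q$, and codegrees are at most $D^{1-\eps}$. In $\mc H_2$, degrees on $R$ are at most $D^{\eps^4}\delta$, and codegrees between $P$ and $R$ are at most $D^{-\eps}\delta$.
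\item[(C)] Each edge lies in at most $\ell D^{j-1}$ members of $\mc C$ of size $j$, and in at most $D^{1-\eps}$ of size $2$. For $2\le j'<j$, any $j'$ edges lie in at most $D^{j-j'-\eps}$ members of size $j$.
\item[(D)] For $x\in P$, consider the members of $\mc D$ with $j_1$ edges in $\mc H_1$ and $j_2$ edges in $\mc H_2$, one of the latter containing $x$. There are at most $D^{j_1+\eps^4}\delta^{j_2}$ of them. At most $D^{j_1-j'-\eps}\delta^{j_2}$ of them contain any given $j'\ge1$ edges of $\mc H_1$. At most $D^{j_1-\eps}\delta^{j_2}$ of them have an edge of $\mc H_2$ containing any given $y\in P\sm\{x\}$.
\end{enumerate}
Then $\mc H_1\cup\mc H_2$ has a matching that covers $P$ and contains no member of $\mc C\cup\mc D$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:pack}]
Say that a partial coloring \emph{owns} a pair if the pair is spanned by a colored edge or by a tight set with at least $3$ vertices. We first make the inessential pairs negligible.

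Uncolor the inessential edges of $G$. All inessential pairs are now free, and we lift along them with $M$ large. If a tight set had two or more pieces, each would span an inessential pair and so have at least $h+2$ vertices. Two pieces share at most two vertices, so the set would have at least $2h+2>p$ vertices. Hence every tight set with at least $3$ vertices lies in one copy.

Next give distinct new colors to all uncolored edges that lie inside a copy. Lift again, with $M$ large, along all free pairs that contain a new color. A tight set spanning such a pair contains an inessential edge and has weight above $h$. So again every tight set with at least $3$ vertices lies in one copy.

The result is built from some number $k$ of copies of $G$. It has no dense set and no tight $p$-set, and every edge it owns is colored. It owns the $k\|G\|$ copies of essential pairs. By Lemma \ref{lem:lift}(c), we can arrange that it owns at most $k/2$ other pairs. Add disjoint edges, on new vertices and with distinct new colors, until there are $E=10k\|G\|$ colored edges. Call the result $G^*$ and its point set $X$. With $\gamma=\Delta(G)/(40\|G\|)\le1/20$, the coloring $G^*$ owns at most $2E-k\Delta(G)/2=2E(1-\gamma)$ slots and at most $E/5$ pairs of colors.

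Take $N=\lceil(1-\gamma)n\rceil$ main colors and $\delta=\lceil n^{1-\eta}\rceil$ reserve colors, for a small $\eta>0$. Let $P=E(K_n)$. Let $Q$ consist of the slots with a main color and the pairs of main colors. Let $R$ consist of the slots with a reserve color. For each injection of $X$ into the vertices and main colors, $\mc H_1$ has an edge consisting of the pairs owned by this copy of $G^*$. We add a private vertex of $Q$ to each such edge to keep the edges distinct. The edges of $\mc H_2$ are the sets $\{uv,(u,b),(v,b)\}$ with $b$ a reserve color. We call the edges of both hypergraphs \emph{blocks}. A matching that covers $P$ is a coloring of $K_n$ with at most $N+\delta$ colors.

By symmetry all vertices of $P$ have the same degree $D=\Theta(n^{|X|-2})$ in $\mc H_1$. The degree of a slot is at most $D(1-\gamma)(n-1)/N\le D$. The degree of a pair of colors is at most $Dn(n-1)/(5N(N-1))\le D$. Codegrees are $O(D/n)$. In $\mc H_2$, degrees on $R$ are $n-1$ and codegrees are at most $1$.

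For a nonempty set $F$ of colored edges, let $d(F)$ be the number of its vertices and colors minus $|F|$. If $F$ lies in one block and has at most $p$ vertices, then $d(F)\ge2$. If moreover $d(F)=2$, then $F$ has fewer than $p$ vertices and the block owns all pairs of points of $F$. A \emph{conflict} is a minimal matching of at least two blocks that contains such a set $F$ with at most $p$ vertices, with $d(F)\le2$, and with an edge from every block. Conflicts have size at most $p^2$. A matching that covers $P$ and contains no conflict gives a $(p,\ql)$-coloring: otherwise the edges inside a bad $p$-set would form such a set $F$ within one block.

No conflict has exactly one block from $\mc H_2$. Indeed, remove its edge $uv$ from $F$. The color of $uv$ disappears, so $d$ does not increase. By minimality the rest of $F$ lies in one block and has $d=2$. It must therefore contain both $u$ and $v$. Then that block owns $uv$, which is impossible in a matching. So the conflicts split into families $\mc C$ and $\mc D$ as in Theorem \ref{thm:jms}.

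To count conflicts, fix some of their blocks and let $F_0$ be the part of $F$ in these blocks. The part $F_i$ in any other block has at least $|F_i|+2$ points. The number of points of $F$ outside $F_0$ is $d(F)-d(F_0)+\sum|F_i|$. Choose these points, and then the remaining points of each block. This shows that the number of ways to add $i_1$ blocks from $\mc H_1$ and $i_2$ from $\mc H_2$ is
\begin{equation}\label{eqn:count}
O\bigl(D^{i_1}n^{i_2}\,n^{2-d(F_0)}\bigr).
\end{equation}
We always have $d(F_0)\ge2$. If at least two blocks are fixed, but not all, then $d(F_0)\ge3$ by minimality. We also have $d(F_0)\ge3$ for any two disjoint blocks of $\mc H_2$. Finally, in a conflict of size $2$ the two parts of $F$ share at least three points. Otherwise both parts would have $d=2$ and both blocks would own the shared pair. So a block lies in $O(D/n)$ conflicts of size $2$.

These bounds give (C). For (D), first choose the colors on $x$, and on $y$ if it is given, in at most $n$ ways each, and then apply \eqref{eqn:count}. The three counts are $O(D^{j_1}n^{j_2})$, $O(D^{j_1-j'}n^{j_2-1})$ and $O(D^{j_1}n^{j_2-1})$. All implicit constants depend only on $p$ and $G^*$. Taking $\ell$ large, then $\eps$ small, then $\eta$ small, we obtain (H), (C) and (D). Theorem \ref{thm:jms} completes the proof.
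\end{proof}

\subsection{Proof of \eqref{eqn:up1}}\label{sec:odd}

Let $p$ be odd. Let $K$ be the coloring on $\{x,y,z,u\}$ in which $xy,xz$ have one color, $yz,xu$ have a second, and $uy,uz$ have two further colors. Its tight sets are its edges, the triangle $xyz$, and $K$.

To \emph{cap} a slot $(v,b)$, add two vertices $y',z'$. Give $vy'$ and $vz'$ one new color, give $y'z'$ the color $b$, and give all other new edges distinct new colors. The triangle $vy'z'$ is the \emph{cap}. Its only empty slot is $(v,b)$. Starting from $K$, repeatedly cap an empty slot that has no cap yet and is spanned by a tight set of weight at most $h$ containing $K$.

Formula \eqref{eqn:split} applies at each step, with the old coloring as $W$ and the cap as $A$. An empty slot with no cap is not spanned by an edge, by $xyz$, or by a cap. By induction, therefore, there are no dense sets, and a tight set with at least $3$ vertices is one of the following:
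\begin{itemize}
\item the triangle $xyz$ or a cap;
\item the union of $K$ with some caps, each attached at a slot spanned by the union of $K$ and the earlier ones.
\end{itemize}
Sets of the second kind have even size, so no tight set has $p$ vertices.

We now count the pairs spanned by sets $S$ of the second kind with $w(S)\le h$. Such a set has at most $p/4$ caps. A pair is determined by at most four vertices of $S$, since a color is determined by an edge. Likewise each cap in $S$ is determined by three vertices in the earlier part of $S$, which specify its slot. Regard these vertices as pointers. Follow the pointers of the pair in depth-first order, and follow the three pointers of a cap when we first reach one of its two new vertices. For each pointer, record either which new vertex of a new cap it reaches, or which of the at most $p$ vertices of $K$ and of the caps already reached.

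If $j$ caps are reached, then $j$ records are of the first type and at most $2j+4$ are of the second. These records determine the pair, because each slot has at most one cap. So the number of pairs is
\[
O\Bigl(\sum_{j\le p/4}3^{3j+4}p^{2j+4}\Bigr)\le p^{p/2}e^{O(p)}.
\]
This also bounds the number of caps, so the process stops. It produces a gadget $G$. Each cap spans $10$ pairs, so $\|G\|\le p^{p/2}e^{O(p)}$.

Suppose $G$ has $s$ caps and $E$ essential edges. The only tight set of weight at least $2$ that stays tight on adding one vertex is $xyz$, which extends to $K$. Hence every covered essential slot is covered by an essential edge. The triangle $xyz$ and each cap have a slot covered twice, so at most $2E-s-1$ essential slots are covered. The empty essential slots are the $s$ capped slots. Thus $\Delta(G)\ge1$, and Lemma \ref{lem:pack} gives \eqref{eqn:up1}. \qed

\subsection{Proof of \eqref{eqn:up2}}

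Choose $m\in\{3,4\}$ not dividing $p-1$. In this subsection we define dense and tight sets, and apply Lemmas \ref{lem:glue} and \ref{lem:lift}, with $2h+1\in\{p,p+1\}$ in place of $p$. Implicit constants are absolute.

We build colorings $G_3,G_4,\dots,G_{h+1}$ of complete graphs, in which some empty slots are marked as \emph{paid}. If $m=3$, let $G_3$ be the coloring $K$ above, with no paid slot. If $m=4$, let $G_3$ consist of two caps on the same slot, with distinct new colors on the four cross edges, and let that slot be paid. In both cases $G_3$ has weight $m$, it has $m-3$ paid slots, and its tight triangles are $m-2$ in number and edge-disjoint. We call its copies \emph{cores}, and write $\Gamma_w$ for the number of cores in $G_w$.

Given $G_w$, let $J_w$ be the set of unpaid empty slots spanned by a tight set of weight $w$. Lift along $J_w$ with $M=8w^2/\Gamma_w$. The values $x_T$ for Lemma \ref{lem:lift}(d) are specified in Claim \ref{clm:mass}. Give all uncolored edges distinct new colors to obtain $G_{w+1}$. Its paid slots are the copies of the old paid slots and of the slots in $J_w$.

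By induction $G_w$ has the following properties.
\begin{itemize}
\item There are no dense sets, and every tight triangle lies in a core.
\item Every tight set of weight at least $3$ is a union of cores, and its weight is $m$ times the number of these cores.
\item Every empty slot spanned by a tight set of weight less than $w$ is paid.
\end{itemize}
Indeed, a tight set spanning a slot of $J_w$ has weight at least $w$, and weights add over pieces. So a tight set of $G_{w+1}$ with two or more pieces is a union of cores and has weight at least $2w$. Since $m$ does not divide $p-1$, the coloring $G=G_{h+1}$ is a gadget. Put $\Gamma=\Gamma_{h+1}$.

Two tight sets of weight at least $2$ can differ in weight by one only if the weights are $2$ and $3$. So every covered essential slot is covered by an essential edge. If there are $E$ essential edges, then the triangles show that at most $2E-(m-2)\Gamma$ essential slots are covered. Every empty essential slot is paid. By Lemma \ref{lem:lift}(c), the number of paid slots is at most $(m-3)\Gamma+\Gamma\sum_{w\ge3}w^{-2}$. Hence $\Delta(G)\ge\Gamma/2$. By Lemma \ref{lem:pack}, it remains to show that
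\begin{equation}\label{eqn:goal}
\|G\|\le e^{O(p)}\Gamma.
\end{equation}

We identify a tight set $W$ of weight at least $3$ with its set of cores. Grouping these cores by the copy of $G_w$ containing them gives the \emph{$w$-pieces} of $W$. By Lemma \ref{lem:lift}(b), each $(w+1)$-piece consists of $w$-pieces glued along slots of $J_w$, and the incidence graph between these $w$-pieces and these slots is a tree. An edge $(P,\sigma)$ of such a tree is a \emph{socket} of $W$ of \emph{stage} $w$. Define the \emph{mass} of $W$ by
\[
\mu(W)=\prod_{\text{sockets }(P,\sigma)}w(P)^{-12}.
\]

\begin{claim}\label{clm:mass}
The lifts can be chosen so that the tight sets of $G$ of weight at least $3$ have total mass at most $2\Gamma$.
\end{claim}

\begin{proof}
Let $Z_w\Gamma_w$ be the total mass in $G_w$, so that $Z_3=1$. Suppose that $Z_w\le2$. A tight set of $G_{w+1}$ with $t\ge2$ pieces is described by the following data:
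\begin{itemize}
\item a plane tree of pieces and slots with at most $2t-1$ nodes, for which there are at most $16^t$ choices;
\item a tight set $P$ of $G_w$ for each piece;
\item for each socket on $P$, one of the at most $w(P)^3$ slots of $J_w$ spanned by $P$;
\item an occurrence in the lift of the resulting way $T$ of gluing $t$ copies.
\end{itemize}
The first three items determine the mass. Let $x_T$ be the total mass of those choices for them that give $T$. Each piece has weight at least $w$ and has a socket. So the sum of $x_T$ over $t(T)=t$ is at most $(16Z_w\Gamma_ww^{-9})^t$. By Lemma \ref{lem:lift}(d),
\[
Z_{w+1}\le Z_w+4\sum_{t\ge2}(8w^2)^{t-1}(32w^{-9})^t\le Z_w+w^{-2}.
\]
As $\sum_{w\ge3}w^{-2}<1$, the claim follows.
\end{proof}

\begin{claim}\label{clm:unique}
Let $W$ have weight at most $h$, and let $s=(P,\sigma)$ be a socket of stage $w$. Then $P$ contains exactly one atom $Y(s)$ over $\sigma$, and $Y(s)$ has weight $w$.
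\end{claim}

\begin{proof}
In $G_w$ the slot $\sigma$ is unpaid and has an atom of weight $w$. Suppose it has a second atom of weight at most $h$. Their join has weight at least $6$, so it has more than one core. It therefore splits, at a slot glued in an earlier lift, into two proper tight subsets spanning that slot. By Observation \ref{obs:join}(ii) that slot is $\sigma$. So $\sigma$ is paid, a contradiction.
\end{proof}

The last ingredient is that sets generated by few vertices have large mass.

\begin{claim}\label{clm:entropy}
Let $W$ be a minimal tight set containing four given vertices, and suppose that $w(W)\le h$. Then $\mu(W)\ge e^{-O(p)}$.
\end{claim}

\begin{proof}
We show that for $1\le L\le p$ the number of sockets on pieces of weight at least $L$ is $O(pL^{-1/20})$. Summing over $L=1,e,e^2,\dots$ then gives $\sum\log w(P)=O(p)$, where the sum is over all sockets, as required.

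First, for every $x\ge1$,
\begin{equation}\label{eqn:high}
\text{there are at most $2p/x$ sockets of stage at least $x$.}
\end{equation}
To see this, let $w=\max(3,\lceil x\rceil)$ and suppose that such a socket exists. Each $w$-piece remains a piece until it first receives a socket, so it has weight at least $w$. Hence there are at most $p/x$ of these pieces. A tree that merges $t$ pieces has at most $2(t-1)$ sockets, and \eqref{eqn:high} follows.

Put $\tau=\sqrt L$, and call a piece \emph{large} if its weight is at least $L$. For a socket $s=(P,\sigma)$ of stage $w$, its \emph{branch} $B(s)$ is the set of cores in the $w$-pieces on the $\sigma$ side of the edge $s$. Call $s$ \emph{pendant} if $P$ is large, $w<\tau$, and no $w$-piece in $B(s)$ is large. The other sockets on large pieces are \emph{roots}. At a stage below $\tau$, a root lies on a path between two large pieces. There are at most $p/L$ large pieces, so there are at most $2p/L$ such roots at each stage. With \eqref{eqn:high}, this gives at most $4p/\tau$ roots. We regard $W$ itself as one more root, of infinite stage, with $Y(W)=W$.

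The branches of pendant sockets are disjoint. For sockets of the same stage, this is because neither branch contains the large piece of the other socket. For different stages, the branch of lower stage lies inside a large piece of the higher stage.

For each socket $s$, choose at most three cores of $Y(s)$ that contain the vertex of its slot and both ends of an edge with the color of its slot. For $W$, choose at most four cores containing the given vertices. We call the chosen cores \emph{anchors}. No proper tight subset of $Y(s)$ contains all the anchors of $s$, and the same holds for $W$.

Let $s$ be pendant of stage $w$. Its \emph{parent} is a socket $s'$ of least stage above $w$ such that $Y(s')$ shares a core with $B(s)$, or $W$ if there is no such socket. Pieces are nested, so the parent is pendant or a root. Write $Y=Y(s')$. We claim that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
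\item $Y\subseteq B(s)$;
\item $Y$ contains $Y(s)$, the cores of $Y$ in $B(s)$ have total weight at least $w$, and removing them from $Y$ leaves a tight set.
\end{enumerate}
Each socket of $Y$ gives a socket of $W$ with the same atom and with stage below that of $s'$. By the choice of $s'$, none of those of stage above $w$ has an atom sharing a core with $B(s)$. Let $Y'$ be the $(w+1)$-piece of $Y$ that meets $B(s)$. If $Y'\subseteq B(s)$, then $Y'$ never receives a socket, so $Y=Y'$ and (A) holds. Otherwise the tree of $Y'$ contains the edge $s$. Then $Y$ contains $Y(s)$ and a piece in $B(s)$ that spans the slot of $s$. Removing $B(s)$ leaves a subtree of $Y'$ and keeps the atoms of all later sockets, so the remaining set is tight. This is (B).

In both cases $B(s)$ contains an anchor of $s'$. Since branches are disjoint, a socket has at most three children and $W$ has at most four.

Suppose that a socket $s'$ of stage $w'$ has children $s_1,\dots,s_j$, with $j\in\{2,3\}$ and stages $w_1\ge\dots\ge w_j$. Then $Y(s')$ meets two branches, so (B) holds for each child. Moreover $Y(s_1)$ shares no core with any $B(s_i)$. If $w_i<w_1$, this follows from the choice of the parent of $s_i$. If $w_i=w_1$, it holds because $Y(s_1)$ lies in a large piece. Therefore
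\[
w'=w(Y(s'))\ge w_1+\sum_iw_i\ge\frac43\sum_iw_i.
\]
By concavity,
\[
\sum_iw_i^{4/5}\le3^{1/5}(3w'/4)^{4/5}\le(w')^{4/5}.
\]
By induction, a pendant socket of stage $w$ has at most $w^{4/5}$ childless descendants, counting itself if it is childless. Summing over the children of the roots, there are $O(p\tau^{-1/5})$ childless pendant sockets. Stages decrease from parent to child, so there are $O(p\tau^{-1/10})$ pendant sockets of stage below $\tau^{1/10}$. By \eqref{eqn:high}, the same bound holds for the other pendant sockets. Since $\tau^{1/10}=L^{1/20}$, the proof is complete.
\end{proof}

Every essential pair is spanned by a tight set of weight between $3$ and $h$, since tight triangles lie in cores. The pair is determined by at most four vertices of that set, so it is spanned by a set $W$ as in Claim \ref{clm:entropy}. By Claims \ref{clm:mass} and \ref{clm:entropy}, there are at most $e^{O(p)}\Gamma$ such sets. Each spans at most $p^4$ pairs. This proves \eqref{eqn:goal}, and hence \eqref{eqn:up2}. \qed

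\section{Concluding remarks}

Theorem \ref{thm:main} determines the order of $-\log(1-f(n,p,\ql)/n)$ for all large $p$. When $p\equiv1\pmod{12}$ it also gives the leading term, $\frac p2\log p$. It does not give the exact coefficient of $n$ for any new value of $p$, and we have not tried to optimize the constants $c$ and $C$. The construction for \eqref{eqn:up2} depends on whether $3$ or $4$ divides $p-1$, so the best constant in the exponent may vary with the residue class.

\begin{conjecture}
For each residue $a\not\equiv1\pmod{12}$ there is $\lambda_a>0$ such that
\[
\liminf_{n\to\infty}\frac{f(n,p,\ql)}n=1-e^{-(\lambda_a+o(1))p}
\]
as $p\to\infty$ with $p\equiv a\pmod{12}$.
\end{conjecture}

\end{document}
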